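# Nonlinear Stability and Relaxation Times in the Anti-FPU Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the β-Fermi-Pasta-Ulam (FPU) lattice with $N^d$ sites when its energy $E$ is initially placed at the top of the phonon band. Dauxois, Khomeriki, Piazza and Ruffo obtained the modulational instability threshold $E_c=(\pi^2/3)N^{d-2}$ from a linearized analysis. We prove that, for large $N$ and in every dimension, it is also the threshold for long-time stability of the full nonlinear dynamics. Below it, a perturbation of relative size $\delta$ remains of that order for times at least of order $N^4/\delta^2$. In one dimension we also treat energies above the threshold, up to a small value independent of $N$. A high-frequency packet of spectral width $E$ keeps a width $O(E)$ for times of order $E^{-6}$, and breather-like states stay localized for as long. At any fixed multiple of the threshold, equipartition therefore takes a time at least of order $(E/N)^{-3}$.

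**When the fastest normal mode of an anharmonic lattice is excited strongly enough, it breaks into localized vibrations that survive for a long time before the energy is shared among all modes. This picture comes from linear stability theory, envelope equations and simulations. Here we derive bounds on its time scales from the lattice equations themselves. The main tool is the number of phonons. Resonant collisions can change this number, but they need four phonons away from the band edge, and in a high-frequency packet such phonons are scarce.**

## I. Introduction

The numerical experiment of Fermi, Pasta and Ulam [1] started from a long wave. Zabusky and Deem [2] turned to the shortest waves, and Budinsky and Bountis [3] later found that the zone-boundary mode of the chain loses stability at an energy of order $1/N$. The constant was determined in the narrow-packet approximation [4] and by linear stability analysis [5,6]. Dauxois, Khomeriki, Piazza and Ruffo [7], who named the subsequent relaxation the *Anti-FPU problem*, extended the calculation to $d$ dimensions. In the rotating wave approximation they found, for large $N$,

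$$E_c=\frac{\pi^2}{3}N^{d-2}.\tag{1}$$

The evolution above this threshold was explored by Cretegny et al. [8]. They observed long-lived *chaotic breathers*, and an equipartition time proportional to $\varepsilon^{-2}$ at low energy density $\varepsilon=E/N^d$. Further numerical and approximate analyses followed [9,10].

Rigorous results cover much less. The nonlinear Schrödinger (NLS) approximation is justified on the time scale $\varepsilon^{-1}$ of the instability itself [11,12]. KAM and Nekhoroshev theorems apply at fixed $N$ and are not known to reach the energy (1); see the survey [13]. For *low-frequency* packets of the α-model, Bambusi and Ponno [14] recently reached small energies independent of $N$, for times slightly shorter than $E^{-1}$. We know of no corresponding theorem for the Anti-FPU problem.

Here we prove three results.

1. In every dimension, (1) is the asymptotically sharp threshold for nonlinear stability on times far longer than the NLS scale (Theorem 1).
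2. In the chain, for $1/N\le E\ll1$, a high-frequency packet persists up to times of order $E^{-6}$ (Theorem 2). Near threshold this is $N^6$, whereas the NLS scale is $N^2$.
3. Localized states of small energy $E$ have a lifetime at least of the same order (Theorem 3).

Several ideas are borrowed. Combining energy and mass into a Lyapunov function is standard for NLS plane waves [15]. Replacing an exact invariant by an almost conserved total action is familiar from Refs. [16,17]. The counting in Section III B follows Bourgain's $L^4$ estimate [18], and the use of correction terms away from resonance follows Ref. [19]. Quartic FPU terms that change the phonon number are known to be nonresonant, and their removal for random phases is studied in Ref. [20].

The difficulty specific to our problem is that the band extends down to zero frequency. There are therefore small divisors, and at higher orders there are exact resonances that change the phonon number. We control both, deterministically and uniformly in $N$.

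Section II constructs an adiabatic invariant and applies it to the threshold. Section III treats the relaxation of the chain, and Section IV the lifetime of breathers. Section V lists what remains open.

## II. Modulational Instability

### A. The lattice

Let $N$ be even, $n\in(\mathbb Z/N\mathbb Z)^d$, and

$$H=\sum_n\frac{\dot u_n^2}{2}+\sum_n\sum_{\alpha=1}^dV(u_{n+e_\alpha}-u_n),\qquad V(x)=\frac{x^2}2+\frac{x^4}4 .$$

We fix the centre of mass, so that the mode $k=0$ is absent. With a hat denoting the unitary Fourier transform, set

$$\omega_k=\omega(k)=2\Big(\sum_\alpha\sin^2\frac{k_\alpha}2\Big)^{1/2},\qquad b_k=\frac{\omega_k\hat u_k+i\dot{\hat u}_k}{\sqrt{2\omega_k}},\qquad \hat\psi^\alpha_k=\frac{e^{ik_\alpha}-1}{\sqrt{2\omega_k}}\,b_k .$$

Then $\{b_k,\bar b_k\}=-i$, $\dot G=\{G,H\}$, and $H=H_2+H_4$ with

$$H_2=\sum_k\omega_k|b_k|^2,\qquad H_4=\frac14\sum_{n,\alpha}(\psi_n^\alpha+\bar\psi_n^\alpha)^4 .$$

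We write $\pi$ also for the wave vector $(\pi,\dots,\pi)$, whose frequency is $\omega_*=2\sqrt d$. The distance of $k$ from it is measured by $w_k=\omega(k-\pi)$, which satisfies $\omega_k^2+w_k^2=\omega_*^2$. Define

$$\mathcal N=\sum_k|b_k|^2,\qquad D=\omega_*\mathcal N-H_2\asymp\sum_kw_k^2|b_k|^2,\qquad \rho=N^{-d/2}\sum_k|b_k| .$$

Here $\mathcal N$ is the phonon number, $D$ measures the spreading of the spectrum, and $\rho$ bounds all strains and velocities up to a constant. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $N$ or on the state. They may depend on $d$, on degrees of polynomials, and on parameters declared fixed.

The zone-boundary solutions fill the invariant plane $\Pi=\{D=0\}$. A subscript $\perp$ means that $k=\pi$ is omitted from a sum. The inequality $\omega_*-\omega_k\ge w_k^2/2\omega_*$ and Cauchy–Schwarz give

$$\mathcal N_\perp\le\frac{\sqrt d\,D}{\sin^2(\pi/N)},\qquad \rho_\perp^2\lesssim g_ND,\tag{2}$$

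where $g_N=N,\ \log N,\ 1$ for $d=1$, $d=2$, $d\ge3$ respectively. The amplitude of the mode at threshold is of order $1/N$. Thus $N^2g_ND\le\delta^2$ implies that the perturbation is at most of order $\delta$ times that amplitude at every site.

**Theorem 1.** *Fix $d\ge1$, $0<\theta<1$ and $A>0$. There are $C,\delta_0,N_0>0$ such that, for $N\ge N_0$ and $N^{-A}\le\delta\le\delta_0$, every orbit with $E\le\theta E_c$ and $N^2g_ND(0)\le\delta^2$ satisfies*

$$N^2g_ND(t)\le C\delta^2\qquad\text{for}\quad |t|\le\frac{g_NN^4}{C\delta^2}.$$

*For every $\theta>1$ this statement fails, already on times of order $N^2$.*

The rest of this section contains the proof.

### B. Resonances that change the phonon number

A *leg* is a pair $(\sigma,k)$ with $\sigma=\pm1$. It stands for $b_k$ if $\sigma=1$ and for $\bar b_{-k}$ if $\sigma=-1$. Our polynomials are real, and their homogeneous parts have the form

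$$P=N^{-d(n-2)/2}\sum_{k_1+\dots+k_n=0}P_{\sigma_1k_1\dots\sigma_nk_n}\,b_{(\sigma_1,k_1)}\cdots b_{(\sigma_n,k_n)},$$

with $n$ even and wave vectors taken modulo $2\pi$. The symmetric coefficient is the *kernel*, and $\|P\|$ is its largest modulus.

We number the legs of a monomial so that $\omega_1\le\dots\le\omega_n$, which means $w_1\ge\dots\ge w_n$. With $\nu_j=\sigma_j\omega_j$, its *charge* and *detuning* are

$$Q=\sum_j\sigma_j,\qquad\Delta=\sum_j\nu_j .$$

The operations $\{\cdot,\mathcal N\}$ and $\{\cdot,H_2\}$ multiply a kernel by $-iQ$ and $-i\Delta$.

**Lemma 1.** *Let $Q\ne0$.*

*(a) If $n=4$, then $|\Delta|\gtrsim\omega_4^2\omega_2$.*

*(b) If $|\Delta|\le1$, then $w_2\gtrsim1$.*

*(c) If $n\ge6$, then $\omega_2+w_3^2\lesssim|\Delta|+w_3w_4$. If moreover $|\Delta|+w_4$ is small enough, then $\omega_2+w_3\lesssim|\Delta|+w_4$, the legs $3,\dots,n$ have total charge zero, and $\sigma_1=\sigma_2$.*

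*Proof.* Put $o=(1,\dots,1)$, $x=(e^{ik_\alpha})_\alpha-o$ and $y=(e^{-ik'_\alpha})_\alpha-o$, regarded as vectors of $\mathbb R^{2d}$. The lengths of $x$, $y$ and $x-y$ are $\omega=\omega(k)$, $\omega'=\omega(k')$ and $\omega(k+k')$. In particular, the function $\omega$ is subadditive.

Since $x\cdot o=-\omega^2/2$ and $y\cdot o=-\omega'^2/2$, we have

$$(\omega+\omega')^2-\omega(k+k')^2=\omega\omega'\Big|\frac x\omega+\frac y{\omega'}\Big|^2\ge\frac{\omega\omega'(\omega+\omega')^2}{4d}.$$

Hence

$$\omega+\omega'-\omega(k+k')\ge\frac{\omega\omega'(\omega+\omega')}{8d},\tag{3}$$

which also holds if $\omega\omega'=0$.

(a) The case $|Q|=4$ is immediate. If $|Q|=2$, let $\omega\ge\omega'\ge\omega''$ be the frequencies of the three legs of equal sign. The remaining frequency is at most $\omega(k+k')+\omega''$, so (3) gives $|\Delta|\gtrsim\omega^2\omega'$. Finally, $\omega_4\le3\omega$ and $\omega_2\le\omega'$.

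(b) Since $n$ is even, $\sum(k_j-\pi)=0$, and so $w_1\le(n-1)w_2$. Now use $|\Delta-Q\omega_*|\lesssim w_1^2$ and $|Q|\omega_*\ge4$.

(c) Move the legs $4,\dots,n$ to $\pi$, and restore the total wave vector by moving leg 3. Each frequency changes by $O(w_4)$. The legs $4,\dots,n$ have an odd total charge $l$. If $|l|=1$, they act as a single leg of frequency $\omega_*$, and (a) applies. If $|l|\ge3$, the new detuning has modulus at least $\omega_*$, because $Q\ne0$. In both cases

$$\omega_2\lesssim|\Delta|+w_4 .$$

Subadditivity also gives $w_3\le(n-3)w_4+2\omega_2$.

If $|\Delta|+w_4$ is bounded below, the first claim is trivial. If it is small, so are $\omega_2$ and $w_3$. The legs $3,\dots,n$ must then have total charge zero, which forces $\sigma_1=\sigma_2$. Therefore

$$\omega_2\lesssim|\Delta|+w_3^2,\qquad w_3^2\lesssim w_3w_4+w_3\omega_2 .$$

The last term can be absorbed because $w_3$ is small. ∎

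With four legs away from the edge, exact resonances do occur. In the chain, two phonons at $\pi$ have the same total frequency and wave number as four phonons at $\pi/3,\pi/3,-\pi/3,-\pi/3$.

To estimate such terms, let $\lambda$ run over powers of 2 and put

$$A_\lambda^2=\sum_{\lambda/2<\omega_k\le\lambda}w_k^2|b_k|^2,\qquad B_\lambda=N^{-d/2}\sum_{\omega_k\le\lambda}w_k|b_k| .$$

Only $O(\lambda N^d)$ nonzero modes have $\omega_k\le\lambda$, so $B_\lambda\lesssim\sum_{\lambda'\le\lambda}\sqrt{\lambda'}A_{\lambda'}$. Young's inequality gives

$$\sum_\lambda\lambda^{-1}B_\lambda^2\lesssim\sum_\lambda A_\lambda^2\lesssim D .\tag{4}$$

**Lemma 2.** *Let $P,P'$ be homogeneous polynomials as above, with $P$ of degree $n\ge4$.*

*(a) $|P|\lesssim\|P\|\rho^{n-2}\mathcal N$. One may replace $\mathcal N$ by $\mathcal N_\perp$ if $P$ vanishes on $\Pi$, and by $D$ if $w_2\gtrsim1$ on all its monomials.*

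*(b) If the kernel is bounded by $w_1w_2w_3w_4/\omega_2$, then $|P|\lesssim\rho^{n-4}D^2$.*

*(c) $\|\{P,P'\}\|\lesssim\|P\|\,\|P'\|$.*

*(d) For any polynomial $G$, $|\{G,P\}(b)|\lesssim\|P\|\rho^{n-2}\sup|G(b')|$. The supremum is over states $b'$ at which $\rho$, $\sqrt{\mathcal N}$, $\sqrt{\mathcal N_\perp}$ and $\sqrt D$ are at most twice their values at $b$.*

*Proof.* For (a), apply Cauchy–Schwarz to legs 1 and 2, and sum the others in the norm $\rho$. For the version with $\mathcal N_\perp$, note that no monomial has exactly one leg different from $\pi$.

For (b), apply Cauchy–Schwarz to legs 3 and 4, and use (4) for legs 1 and 2. Part (c) holds because the wave vector of the contracted leg is determined by the external ones.

For (d), let $X$ be the Hamiltonian vector field of $P$. It is majorized by a multiple of the $(n-1)$-fold convolution of $|b_k|+|b_{-k}|$. Each of the weights $1$, $w_k$ and $\mathbf 1_{k\ne\pi}$, evaluated on one leg, is at most its sum over the other legs. By Young's inequality, each of the four seminorms of $X(b)$ is at most $C\|P\|\rho^{n-2}$ times that of $b$.

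Thus $b+sX(b)$ is an admissible $b'$ for $|s|\le s_0=(C\|P\|\rho^{n-2})^{-1}$. The bracket is the derivative at $s=0$ of the polynomial $G(b+sX(b))$. This derivative is at most a constant times $s_0^{-1}$ times the supremum on $[-s_0,s_0]$. ∎

### C. An adiabatic invariant

Write $H_4=Z+L+Y$, where

$$Z=\frac32\sum_{n,\alpha}|\psi_n^\alpha|^4$$

is the part of charge zero, $L$ contains the monomials with $Q\ne0$ and $\omega_4\le1/2$, and $Y$ is the rest. Define $\chi_4$ and $F$, supported on the monomials of $Y$ and $L$ respectively, by

$$\{H_2,\chi_4\}=-Y,\qquad\{F,H_2\}=\{L,\mathcal N\}.$$

By Lemma 1(a), both kernels are bounded by a constant times

$$\sqrt{\omega_1\omega_2\omega_3\omega_4}\,/\,|\Delta|\lesssim1/\omega_4 .\tag{5}$$

Consequently,

$$\|\chi_4\|\lesssim1,\qquad|F|+|L|+|\{\mathcal N,L\}|\lesssim D^2 .\tag{6}$$

Fix an integer $M\ge4$ and let $0<\gamma\le1$. We construct $\chi=\chi_4+\dots+\chi_{2M}$ and use the Lie transform $\mathcal T=\exp\{\cdot,\chi\}$, which preserves brackets of formal series. All series are truncated at degree $2M$, so no question of convergence arises.

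The part of degree $2m\ge6$ of $\tilde H=\mathcal TH$ is $\{H_2,\chi_{2m}\}+G_{2m}$, where $G_{2m}$ involves only earlier generators. Choose $\chi_{2m}$ to cancel the monomials of $G_{2m}$ with $Q\ne0$ and $|\Delta|\ge\gamma$. Then

$$\tilde H_4=Z+L,\qquad G_6=\{Z+L+\tfrac12Y,\chi_4\},\tag{7}$$

$$\|\tilde H_{2m}\|\lesssim\gamma^{3-m}\quad(m\ge3),\qquad\|\chi_{2m}\|\lesssim\gamma^{2-m}\quad(m\ge2).\tag{8}$$

These bounds follow by induction, with constants independent of $\gamma$. Each term of $G_{2m}$ is an iterated bracket with at least two entries other than $H_2$. Their degrees $2m_i$ obey $\sum(m_i-1)=m-1$, so $\sum(m_i-2)\le m-3$.

All charged monomials supported on $\Pi$ have been cancelled. Hence on $\Pi$ we have $\tilde H=h(\mathcal N)$, where

$$h(I)=\omega_*I+\frac{3I^2}{2N^d}+\sum_{m=3}^M\frac{h_mI^m}{N^{d(m-1)}},\qquad|h_m|\lesssim\gamma^{3-m}.$$

Our invariant is the polynomial

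$$K=\mathcal T^{-1}\tilde K,\qquad\tilde K=h(\mathcal N)+\omega_*F-\tilde H .$$

We estimate it in the region $\rho^2\le\gamma$.

The quadratic part of $\tilde K$ is $D$. Its quartic part is the sum of $\frac32N^{-d}\mathcal N^2-Z=O(\rho^2\mathcal N_\perp)$ and $\omega_*F-L=O(D^2)$. Its higher parts vanish on $\Pi$, so the part of degree $2m$ is $O\big((\rho^2/\gamma)^{m-3}\rho^4\mathcal N_\perp\big)$. By Lemma 2(d), a bracket with $\chi_{2m}$ multiplies each of these bounds by $O\big(\rho^2(\rho^2/\gamma)^{m-2}\big)$. Thus

$$K=D+\frac{3\mathcal N^2}{2N^d}-Z+O(\rho^2D+D^2+\rho^4\mathcal N_\perp).\tag{9}$$

The time derivative is

$$\dot K=\mathcal T^{-1}\{\tilde K,\tilde H\}+R,\tag{10}$$

where $R=\{K_{2M},H_4\}$ is the only term of degree above $2M$. The same bounds give

$$|R|\lesssim(\rho^2/\gamma)^{M-2}(\rho^4\mathcal N+\rho^2D^2).\tag{11}$$

By the definition of $F$,

$$\{\tilde K,\tilde H\}=h'(\mathcal N)\sum_{m\ge3}\{\mathcal N,\tilde H_{2m}\}+(h'(\mathcal N)-\omega_*)\{\mathcal N,L\}+\omega_*\{F,\tilde H-H_2\}.\tag{12}$$

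The last two terms are $O(\rho^2D^2)$, by (6), (8), Lemma 2(d) and $N^{-d}\mathcal N\le\rho^2$.

Now take $\gamma=c/N$ with $c$ small. Every frequency is at least $4/N$. On the monomials of $\{\mathcal N,\tilde H_{2m}\}$, Lemma 1 therefore gives $\omega_2\lesssim w_3w_4$ and $w_1\ge w_2\gtrsim1$. Lemma 2(b) bounds this bracket by $O(\gamma^{3-m}\rho^{2m-4}D^2)$. Since $\mathcal T^{-1}$ preserves such bounds,

$$|\dot K|\lesssim\rho^2D^2+(N\rho^2)^{M-2}\rho^4\mathcal N\qquad(\gamma=c/N).\tag{13}$$

### D. The threshold

Suppose that $E\le\theta E_c$ and that $N^2g_ND$ is small. Put $I=|b_\pi|^2\le E/\omega_*$. By (2), $\rho\lesssim1/N$, and the error in (9) is $O(N^{-2}D)$.

Split each $\psi^\alpha$ into its component at $\pi$ and a remainder $\phi^\alpha$. The former has squared modulus $I/(\sqrt dN^d)$ at every site, while

$$\sum_{n,\alpha}|\phi^\alpha_n|^2=\sum_{k\ne\pi}\frac{\omega_k}2|b_k|^2\le\sqrt d\,\mathcal N_\perp .$$

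The terms of $Z$ linear in $\phi$ sum to zero. The part of $|z+\phi|^4$ quadratic in $\phi$ is at most $6|z|^2|\phi|^2$. Hence

$$Z\le\frac{3}{2N^d}(I^2+6I\mathcal N_\perp)+O(\rho\rho_\perp\mathcal N_\perp).$$

Using $\mathcal N^2\ge I^2+2I\mathcal N_\perp$ and (2), we obtain

$$K\ge\Big(1-\frac{3E}{N^d\sin^2(\pi/N)}-O(N\rho_\perp+N^{-2})\Big)D .$$

The fraction equals $(E/E_c)(1+O(N^{-2}))$. So, for large $N$ and small $N^2g_ND$,

$$\tfrac12(1-\theta)D\le K\le C_1D.\tag{14}$$

The upper bound follows from $\rho^2\mathcal N_\perp\lesssim D$.

Let $D_0=\delta^2/(g_NN^2)$ and $C_2=8C_1/(1-\theta)$. If $\delta_0$ is small, (14) holds as long as $D\le C_2D_0$. Choose $M$ so large, depending on $d$ and $A$, that (13) gives $|\dot K|\lesssim N^{-2}D_0^2$ there.

Then $K(t)\le2C_1D_0$ up to a small multiple of the time $N^2/D_0$. By (14), $D(t)\le C_2D_0/2$, so the orbit cannot leave the region during this time. This proves the stability statement.

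For sharpness, take a zone-boundary solution $u_n=\frac12(-1)^{n_1+\dots+n_d}x(t)$ of energy $\theta'E_c$, with $1<\theta'<\theta$. This solution and its linearization obey

$$\ddot x+\omega_*^2(x+x^3)=0,\qquad\ddot y_k+\omega_k^2(1+3x^2)y_k=0 .$$

Take $k=\pi+2\pi e_1/N$ and put $\Gamma=\pi^2/(\sqrt dN^2)$. In the frame rotating with $x$, first-order averaging gives for the complex amplitude of $y_k$

$$i\dot z=\Gamma\big[(\theta'/2-1)z+(\theta'/2)\bar z\big].$$

Its growth rate is $\Gamma\sqrt{\theta'-1}$. This is the linear instability of Ref. [7].

For fixed $s$ and $t\le s/\Gamma$, the relative averaging error is $O(N^{-2})$. Start along the growing solution with $D(0)=D_0$, so that the perturbation has $\rho$-norm $O(\delta/N)$. Young's and Gronwall's inequalities, in the norms $\rho$ and $\sqrt{\mathcal N}$, bound the relative error of linearization by $O(\delta)$. For large $N$ and small $\delta$, it follows that

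$$D(s/\Gamma)\ge\tfrac12e^{2s\sqrt{\theta'-1}}D_0 .$$

Since $s$ is arbitrary, no constant $C$ can work. This completes the proof of Theorem 1.

## III. Relaxation to Equipartition

From now on $d=1$. Above threshold the zone-boundary mode is unstable, but its energy still cannot move far in wave number.

**Theorem 2.** *There are absolute constants $\mu_0,c,C>0$ such that, if $1/N\le\mu\le\mu_0$, $E\le\mu$ and $D(0)\le\mu^3$, then*

$$D(t)\le C\mu^3,\qquad\rho(t)\le C\mu\qquad\text{for}\quad|t|\le c\mu^{-6}.$$

We use the invariant $K$ with $M=4$ and $\gamma=c_1$, where $c_1<1/2$ is a small absolute constant. Equations (10)–(12), with Lemmas 1(b) and 2, give

$$\dot K=S+O(\rho^6D+\rho^4D^2+\rho^8\mathcal N),\tag{15}$$

where the sextic part is

$$S=2\{\mathcal N,\tilde H_6\}+3N^{-1}\mathcal N\{\mathcal N,L\}+2\{F,Z+L\}.\tag{16}$$

When $\rho,\mathcal N\lesssim\mu$ and $D\lesssim\mu^3$, the error in (15) is $O(\mu^9)$. We shall show that $S$ has the same size on average.

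### A. The six-phonon terms

We absorb the phase of $e^{ik}-1$ into $b_k$. This is a canonical change, after which the kernel of $H_4$ is $\frac1{16}\sqrt{\omega_1\omega_2\omega_3\omega_4}$.

Fix $c_2\ll c_1^2$. Call a sextic monomial *well paired* if $\omega_4\le4\omega_3$ and its legs 1–4 can be divided into two pairs, each with $|\nu+\nu'|\ge c_2\omega_4$. Let $\mathbf 1_{\rm p}$ be the indicator of this property. We shall use the following observation twice.

$(*)$ Among any three legs, two have $|\nu+\nu'|$ at least half the largest of the three frequencies.

Indeed, if the smallest frequency is at most half the largest, take those two legs. Otherwise take two legs of equal sign.

**Lemma 3.** *On every monomial of $S$ we have $w_2\gtrsim1$, and the kernel $\mathsf S$ satisfies*

$$|\mathsf S|\lesssim|\Delta|+w_3w_4\Big(\frac{|\Delta|}{\omega_2}+\sqrt{\omega_4}\,\mathbf 1_{\rm p}+\frac{w_5}{\omega_2}\Big).\tag{17}$$

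*Proof.* In a bracket of two quartic terms, each factor carries three external legs and the contracted leg, whose frequency we call $\omega_p$.

In $\{F,Z+L\}$, the contracted leg and three external legs have frequency at most $1/2$. By subadditivity, one of the other three has $w>1/2$. The last two terms of (16) therefore have $w_4>1/2$. Together with Lemma 1(b), this proves $w_2\gtrsim1$.

*Case 1: $w_4<c_1$.* Only $G_6$ contributes, and Lemma 1(c) applies. Up to conjugation, $\sigma_1=\sigma_2=1$, legs 1 and 2 have small frequencies, and legs 3–6 lie near $\pi$ and have total charge zero. The pairs $(1,3)$ and $(2,4)$ show that the monomial is well paired. By Lemma 1(c), it suffices to prove

$$|\mathsf S|\lesssim\omega_2+w_3^2.\tag{18}$$

Consider where legs 1 and 2 lie in the bracket (7).

- If neither belongs to $\chi_4$, the other factor supplies $\sqrt{\omega_1\omega_2}\le\omega_2$.
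- If only leg $j\in\{1,2\}$ belongs to $\chi_4$, that factor is $O\big(\sqrt{\omega_j\omega_p}/\max(\omega_j,\omega_p)\big)$ by Lemma 1(a). The product is again $O(\omega_2)$.
- If both belong to $\chi_4$ and its other two legs have equal signs, its divisor is of order one. The same bound follows.

In the remaining terms, $\chi_4$ has legs $1$, $2$, $j\ge3$ and $(-\sigma_j,-k_j-q)$, where $q=k_1+k_2$. The other factor is $Z$. These terms add up to a constant times

$$\prod_{i=1}^6\sqrt{\omega_i}\ \sum_{j=3}^6\sigma_j\,\omega(k_j+q)\,f\big(\sigma_j(\xi_j+q/2)\big),$$

where $\xi_j=k_j-\pi$ and

$$f(x)=\big[\omega_1+\omega_2+4\sin(q/4)\sin(x/2)\big]^{-1}.$$

Since $|q|\lesssim\omega_2$, the functions $f,f',f''$ are $O(1/\omega_2)$ for small $x$. Also $\omega(k_j+q)=2+O(w_3^2+q^2)$.

Expand $f$ at zero. The constant term cancels because $\sum_{j\ge3}\sigma_j=0$. The linear term is $2qf'(0)$ because $\sum_{j\ge3}\xi_j=-q$. The sum is thus $O\big((|q|+w_3^2)/\omega_2\big)$. The prefactor is $O(\omega_2)$, which proves (18).

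*Case 2: $w_4\ge c_1$.* Now $w_3w_4\gtrsim1$. Any three external legs include one of frequency at most $\omega_4$. So the first two terms of (16) have kernels $O(\sqrt{\omega_4})$. By (5), the third has kernel bounded by a constant times

$$\frac{\sqrt{\omega_p\omega_4}}{\max(\omega_p,\omega_3)}\le\sqrt{\frac{\omega_4}{\omega_3}} .$$

Since $\omega_4\le3\omega_3+2w_5$, we get $|\mathsf S|\lesssim1+w_5/\omega_2$. This proves (17) unless

$$|\Delta|+w_5<c_2\omega_2,$$

which we now assume. In particular $|\mathsf S|\lesssim1$ and $\omega_4\le4\omega_3$.

The monomial is then well paired. If $\sigma_5=\sigma_6$, then $|\nu_1+\dots+\nu_4|\ge4-O(c_2)$, while each $|\nu_j|\le2-c_1^2/4$ for $j\le4$. Every pairing therefore works, and also $\omega_4\ge1/10$. If $\sigma_5=-\sigma_6$, then $|\nu_1+\dots+\nu_4|\le c_2\omega_4$. We choose one pair from legs 2, 3, 4 by $(*)$, and the complementary pair has almost the opposite sum.

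Thus (17) holds if $\omega_4\ge1/10$. It remains to estimate $\{F,Z\}$ when $\omega_4<1/10$ and $\sigma_5=-\sigma_6$.

Legs 5 and 6 must belong to $Z$, together with one leg $j\le4$. Take $k_1,\dots,k_4$ and $q=k_5+k_6$ in $(-\pi,\pi]$, so that $|q|\lesssim w_5\ll\omega_2$. The kernel is a bounded multiple of

$$\prod_{i=1}^6\sqrt{\omega_i}\ \sum_{j=1}^4\frac{\nu_j'}{\Delta_j},\qquad\nu_j'=\sigma_j\omega(k_j+q),\qquad\Delta_j=\sum_{i=1}^4\nu_i+\nu_j'-\nu_j .\tag{19}$$

If $k_j+q=0$, the contraction is absent and $\nu_j'=0$, so the formula remains valid. Lemma 1(a) gives $|\Delta_j|\gtrsim\omega_4^2\omega_2$. We claim that, for $j\le3$,

$$|\nu_j'|\,\big|\Delta_j^{-1}-\Delta_4^{-1}\big|\lesssim\frac{|q|}{\omega_4\omega_2^2}.\tag{20}$$

This is immediate if $|k_j|\le2|q|$. Otherwise we distinguish two cases according to the directions of the legs, the direction of $(\sigma,k)$ being the sign of $\sigma k$.

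If legs $j$ and 4 have the same direction, use

$$\nu_i'-\nu_i=\operatorname{sgn}(\sigma_ik_i)\,q\,\big(1+O(\omega_4^2)\big),\qquad i=j,4.$$

It gives $|\Delta_j-\Delta_4|\lesssim|q|\omega_4^2$, and hence (20).

If their directions are opposite, then $|\Delta_j|\gtrsim|\nu_j'|$. For charge $\pm4$ this is clear. For charge $\pm2$, consider the three legs of equal sign in the quartet defining $\Delta_j$. Let $p_+$ and $p_-$ be the sums of their $|k|$ in the two directions. Subadditivity gives

$$|\Delta_j|\ge\omega(p_+)+\omega(p_-)-\omega(p_+-p_-)\ge\omega(\min(p_+,p_-)).$$

Every leg of the quartet with direction $\pm$ has $|k|\le p_\pm$. The right side is therefore at least $\min(|\nu_j'|,\omega_4)\gtrsim|\nu_j'|$. Since $|\Delta_j-\Delta_4|\le2|q|$, (20) follows again.

Finally, $\sum_j\nu_j'=\Delta_4+O(|q|)$, and the prefactor in (19) is $O(\omega_2\omega_4)$. By (20), the expression (19) is

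$$O(\omega_2\omega_4+|q|/\omega_2)=O(\sqrt{\omega_4}+w_5/\omega_2).$$

This proves (17). ∎

### B. Averaging

Assume $\rho\lesssim\mu$, $D\lesssim\mu^3$ and $N\ge1/\mu$. We claim that

$$\Sigma:=N^{-2}\sum\frac{|\mathsf S|}{|\Delta|+\mu^2}\prod_{j=1}^6|b_{(\sigma_j,k_j)}|\lesssim\mu^7 .\tag{21}$$

By the proof of Lemma 2(a,b), the first two terms of (17) contribute $O(\rho^4D+\rho^2D^2)=O(\mu^7)$. For the other two, use

$$(|\Delta|+\mu^2)^{-1}\lesssim\sum_\eta\eta^{-1}\mathbf 1_{|\Delta|\le\eta},\qquad\eta=\mu^2,2\mu^2,4\mu^2,\dots$$

Divide the frequency axis into intervals of length $\eta$. Sort pairs of legs into classes by their total wave number and by the interval containing $\nu+\nu'$. We say that a family of pairs has *density* at most $\tau$ if each class contains at most $N\tau$ of them. There are three bounds:

- All pairs together have density $O(1)$.
- Pairs containing a leg of frequency at most $\lambda$ have density $O(\lambda)$.
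- Pairs with $|\nu+\nu'|\gtrsim\lambda$ have density $O(\sqrt{\eta/\lambda})$.

The first two are immediate. For the third, fix the total wave number $q$. For $0<k<2\pi$, the sum $\nu+\nu'$ coincides with one of the four sinusoids $\pm2\sin(k/2)\pm2\sin((q-k)/2)$. Only those of amplitude $\gtrsim\lambda$ matter. Each lies in a given interval of length $\eta$ on boundedly many $k$-intervals of length $O(\sqrt{\eta/\lambda})$. These contain $O(1+N\sqrt{\eta/\lambda})$ modes, and $N\sqrt\eta\ge1$.

Now fix two of the six legs, and divide the other four into two pairs from families of densities $\tau,\tau'$. Under the constraints $\sum k_j=0$ and $|\Delta|\le\eta$, each class of one pair is compatible with boundedly many classes of the other. Cauchy–Schwarz, first within classes and then over them, gives for nonnegative functions $f_i$ of the four legs

$$N^{-1}\sum f_1f_2f_3f_4\lesssim\sqrt{\tau\tau'}\,\prod_{i=1}^4\|f_i\|_{\ell^2}.\tag{22}$$

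The two fixed legs are then summed in the norm $\rho$.

For the third term of (17), fix legs 5 and 6 and restrict to $\lambda/2<\omega_4\le\lambda$. Both pairs have density $O(\sqrt{\eta/\lambda})$, and $\omega_3>\lambda/8$. By (22) and (4), the contribution is bounded by a constant times

$$\sum_\eta\eta^{-1/2}\rho^2D\sum_\lambda A_\lambda(A_\lambda+A_{\lambda/2}+A_{\lambda/4})\lesssim\mu^{-1}\rho^2D^2\lesssim\mu^7 .$$

For the fourth term, fix legs 1 and 6 and restrict to $\lambda/2<\omega_2\le\lambda$. Leg 1 contributes $O(B_\lambda)$. Choose one pair from legs 3, 4, 5 by $(*)$, and pair the remaining leg with leg 2, so that $\tau'\lesssim\lambda$.

If $\omega_5\ge1/5$, then $\tau\lesssim\sqrt\eta$ and leg 6 contributes $O(\mu)$. Otherwise $\omega_6\le5\omega_5<1$, so leg 6 contributes $O(\sqrt D)=O(\mu^{3/2})$, and we use $\tau\lesssim1$. In both cases the product of $\sqrt\tau$ and the contribution of leg 6 is $O(\mu\eta^{1/4})$. The total is bounded by a constant times

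$$\sum_\eta\mu\,\eta^{-3/4}D^{3/2}\sum_\lambda\lambda^{-1/2}B_\lambda A_\lambda\lesssim\mu^{-1/2}D^{5/2}\lesssim\mu^7 .$$

This proves (21).

Let $S'$ be the part of $S$ with $|\Delta|\le\mu^2$. Define $U$, supported on the other monomials, by $\{U,H_2\}=S'-S$. Then

$$|S'|\le2\mu^2\Sigma\lesssim\mu^9,\qquad|U|\le2\Sigma\lesssim\mu^7 .$$

Lemma 2(d) gives $|\{U,H_4\}|\lesssim\mu^9$. By (15), $\frac{d}{dt}(K+U)=O(\mu^9)$. Therefore

$$|K(t)-K(0)|\lesssim\mu^7+\mu^9|t|\tag{23}$$

as long as $\rho,\mathcal N\lesssim\mu$ and $D\lesssim\mu^3$.

### C. The width of the packet

Suppose that $D\le C_3\mu^3$ on a time interval containing zero, with $C_3$ to be chosen. For small $\mu$ we have $\mathcal N=(H_2+D)/2\le\mu$. Split the modes at $w_k=\Lambda\mu$, where $\Lambda\ge1$. Cauchy–Schwarz gives

$$\rho^2\lesssim\Lambda\mu\,\mathcal N+\frac D{\Lambda\mu}.$$

In particular $\rho\lesssim\mu$. Since $Z\lesssim\rho^2\mathcal N$, a large absolute choice of $\Lambda$ also gives

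$$0\le Z\le\tfrac14D+C_0\mu^3\qquad\text{whenever }\mathcal N\le\mu,\tag{24}$$

with $C_0$ absolute.

The error in (9) is $O(\mu^5)$, and $\mathcal N^2/N\le\mu^3$. Thus, for small $\mu_0$,

$$\tfrac34D-(C_0+1)\mu^3\le K\le D+2\mu^3 .$$

Initially $K\le3\mu^3$. By (23), $K\le4\mu^3$ for $|t|\le c\mu^{-6}$, and hence $D\le\frac43(C_0+5)\mu^3$. Choosing $C_3=2(C_0+5)$ closes the continuity argument and proves Theorem 2.

To apply the theorem to the Anti-FPU problem, take $\mu=E\ge1/N$ and perturb the zone-boundary mode in any way with $D(0)\le E^3$. No further smoothness, symmetry or randomness is required. The mode energies $E_k=\omega_k|b_k|^2$ then satisfy, for every $x>0$,

$$\frac1E\sum_{|k-\pi|\ge x}E_k(t)\lesssim\frac{E^2}{x^2},\qquad|t|\le cE^{-6}.$$

At equipartition the left side would be of order one for $x=1$. The equipartition time therefore obeys

$$T_{\rm eq}\ge cE^{-6}=\frac{c}{N^2E^4}\,\varepsilon^{-2}.\tag{25}$$

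Thus the law $T_{\rm eq}\sim\varepsilon^{-2}$ of Refs. [7,8] cannot extend to the range $1/N\le E\ll N^{-1/2}$. At a fixed multiple of $E_c$, (25) gives $T_{\rm eq}\gtrsim N^6\asymp\varepsilon^{-3}$. This does not contradict the data of Ref. [8], which were taken at much larger total energies.

## IV. Lifetime of Breathers

The invariant also preserves localization in space. We use $Z-D$ as a measure of binding, since it compares the nonlinear energy of a packet with its dispersive part. For the envelope soliton

$$u_n=(-1)^na\,\operatorname{sech}(\sqrt6\,an),\qquad\dot u_n=0,\qquad|n|\le N/2,$$

replacing sums by integrals as $a\to0$ and $Na\to\infty$ gives $Z\sim\frac3{16}E^3$ and $D\sim\frac3{32}E^3$. The next theorem covers this state and every other state with comparable binding, whether or not it is close to a periodic orbit.

**Theorem 3.** *For each $0<\kappa\le1$ there is $C_\kappa$ such that the following holds. Suppose that $C_\kappa/N\le E\le1/C_\kappa$, and that $Z-D\ge\kappa E^3$ initially. Then at every time $|t|\le E^{-6}/C_\kappa$, some interval of at most $1/E$ sites carries an energy of at least $E/C_\kappa$.*

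*Proof.* We have $\sum|\psi_n|^2=H_2/2\le E/2$. Initially, therefore, $D\le Z\le E^2$ and $\mathcal N\le E$. Inequality (24) with $\mu=E$ now gives $D(0)\lesssim E^3$. Theorem 2 and (23) thus apply with $\mu$ a fixed multiple of $E$.

By (9), $K=D-Z+O(E^2/N+E^5)$. For large $C_\kappa$, it follows that $Z(t)\ge\kappa E^3/2$ throughout the stated time interval. Since $Z\le\frac34E\max|\psi_n|^2$,

$$\max_n|\psi_n|^2\ge\tfrac23\kappa E^2 .$$

On the other hand,

$$\sum_n\big(|\psi_{n+1}|-|\psi_n|\big)^2\le\sum_n|\psi_{n+1}+\psi_n|^2\lesssim D\lesssim E^3 .$$

By Cauchy–Schwarz, $|\psi_n|^2\ge\kappa E^2/6$ on an interval whose length is a small multiple of $\kappa/E$.

It remains to compare $\psi$ with the local energy. With $r_n=u_{n+1}-u_n$ and $0<k<2\pi$,

$$2\hat\psi_k=\hat r_k-e^{ik/2}\dot{\hat u}_k,\qquad|e^{ik/2}-i|\lesssim w_k .$$

Hence $\sum_n|2\psi_n-r_n+i\dot u_n|^2\lesssim D\lesssim E^3$. For $E\ll\kappa$, each site of the interval has $r_n^2+\dot u_n^2\gtrsim\kappa E^2$. The interval therefore carries an energy $\gtrsim\kappa^2E$. ∎

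## V. Conclusions

The energy $(\pi^2/3)N^{d-2}$ separates growth of small perturbations on the time scale $N^2$ from nonlinear stability on much longer times, in every dimension. In the chain, crossing this threshold does not lead quickly to equipartition. For $1/N\le E\ll1$, high-frequency packets and localized states persist for times at least of order $E^{-6}$.

These times are lower bounds, and we do not know whether their exponents are optimal. We have not proved that a breather forms from the unstable mode, or that equipartition is eventually reached.

The results also stop short of the thermodynamic limit. For $N\gg E^{-5}$, the time $E^{-6}$ is shorter than the growth time $N/E$ of the instability of the uniform mode, although Theorems 2 and 3 remain informative for localized data. At fixed energy density, the total phonon number no longer prevents concentration on a few sites, so a local version of the invariant would be needed.
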